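\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the extreme rays of the cone of $N\times n$ quasiconvex quadratic forms: The range of the extremal determinant criterion}
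\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harutyunyan and Hovsepyan proved that a $3\times3$ quasiconvex quadratic form whose acoustic tensor has an extremal determinant is an extreme ray or is polyconvex. We study this criterion for forms on $N\times n$ matrices, where the acoustic tensor has size $N$. For $N=3$ we extend their theorem to all $n$. For $N=4$ and all $n$, an extremal determinant forces the form to be the sum of one extreme ray and a polyconvex form. The same holds for $N=5$ under a condition on the factors of the determinant that is automatic when $n=3$, and it fails for every $N\geq6$.

An irreducible extremal determinant was known to give a weak extremal. We prove that it gives an extreme ray when $N\leq5$, and also for arbitrary $N$ when the cofactors of the acoustic tensor vanish only in codimension three. In general it does not: we construct counterexamples for $N=11,15,19,\dots$ and all $n\geq3$. We also give a $4\times3$ non-polyconvex extreme ray whose determinant is a nonzero perfect square.
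\end{abstract}

\textbf{Keywords:}\ \ Quasiconvex quadratic forms, nonnegative biquadratic forms, extreme rays, polyconvexity, quadratic bundles.

\vspace{0.3cm}
\textbf{Mathematics Subject Classification:}\ \ 12D15, 14J60, 15A63, 49J45, 74B05.

\section{Introduction}

A quadratic form $f\colon\R^{N\times n}\to\R$ is quasiconvex precisely when
\begin{equation}\label{1.1}
f(x\otimes y)=x^\top T(y)x\geq0\qquad\text{for all }x\in\R^N,\ y\in\R^n,
\end{equation}
and it is polyconvex precisely when the biquadratic form (\ref{1.1}) is a sum of squares of bilinear forms \cite{Dac}. The symmetric $N\times N$ matrix $T(y)$, whose entries are quadratic forms in $y$, is the \emph{acoustic tensor} of $f$. We identify forms that differ by a null Lagrangian, so that $f$ and $T$ determine each other, and we write $\cC_{N,n}$ for the cone of quasiconvex forms. By Terpstra's theorem \cite{Ter}, every element of $\cC_{N,n}$ is polyconvex if $\min(N,n)\leq2$. We therefore assume $N,n\geq3$.

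The extremal elements of $\cC_{N,n}$ are the ones that give the best bounds in the translation method of the theory of composites \cite{Mil}. Two notions of extremality are in use.

\begin{definition}
A nonzero form $f\in\cC_{N,n}$ is
\begin{itemize}
\item[(i)] a weak extremal, if $f-\beta^2\notin\cC_{N,n}$ for every nonzero linear form $\beta$;
\item[(ii)] an extreme ray, if $g\in\cC_{N,n}$ and $f-g\in\cC_{N,n}$ imply that $g$ is a multiple of $f$.
\end{itemize}
A nonconstant homogeneous polynomial $D\geq0$ is extremal, if every homogeneous polynomial $\Phi$ of the same degree with $0\leq\Phi\leq D$ is a multiple of $D$.
\end{definition}

The basic example is due to Choi and Lam \cite{CL}. With $y=(t,u,z)$, and up to renaming the variables, it is
\begin{equation}\label{1.2}
T_0=\begin{bmatrix}z^2+u^2&-tz&-uz\\-tz&t^2+z^2&-tu\\-uz&-tu&u^2+t^2\end{bmatrix},\qquad
P=\det T_0=z^4t^2+t^4u^2+u^4z^2-3t^2u^2z^2 .
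\end{equation}
They proved that $T_0$ is a non-polyconvex extreme ray and that $P$ is an extremal polynomial. Harutyunyan and Milton discovered that extremality of the determinant can be used to prove extremality of the form. The known results of this kind are the following.

\begin{theorem}\label{th:1.2}
Let $f\in\cC_{N,n}$ have acoustic tensor $T$.
\begin{itemize}
\item[(i)] {\rm(Harutyunyan--Milton \cite{HM})} If $N=n$ and $\det T$ is irreducible and extremal, then $f$ is a weak extremal.
\item[(ii)] {\rm(Harutyunyan--Hovsepyan \cite[Theorem 2.1]{HH})} Let $N=n=3$ and let $\det T$ be extremal. If $\det T$ is not a perfect square, then $f$ is an extreme ray. If it is a perfect square, then $f$ is an extreme ray or is polyconvex.
\item[(iii)] {\rm(Harutyunyan--Amirkhanyan \cite[Theorem 2.4]{HA})} If $N=n=3$ and $\det T$ is a perfect square, then $f$ is polyconvex.
\end{itemize}
\end{theorem}

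Blekherman, Rai\c{t}\u{a}, Shankar and Sinn \cite{BRSS} compared the two notions of extremality in $\cC_{3,3}$, and showed that the determinant of an extreme ray need not be extremal. Parts (ii) and (iii) rest on facts about $3\times3$ forms, such as the theorem of Quarez \cite{Qua} on forms with infinitely many zeros. Beyond that case, (i) is the only criterion known to us, and it gives only the weaker notion.

Two questions arise. It is observed in \cite[Remark 2.4]{HH} that (ii) fails in higher dimensions, because one can add squares in new variables to the Choi--Lam form. Is this the only way in which it fails? Secondly, can ``weak extremal'' in (i) be replaced by ``extreme ray''? We show that both answers are positive for small $N$ and negative in general.

From \cite{HH} we take the observation that, when $\det T$ is extremal and $0\leq S\leq T$, the eigenvalues of $S(y)$ relative to $T(y)$ do not depend on $y$. We combine it with a quadratic sheaf on real projective space attached to $T$. The idea of extending a positive definite form across real hypersurfaces and then restricting it to real lines comes from the theory of quadratic bundles over the real plane \cite{KOP}. The rank four phenomenon behind our examples goes back to Parimala \cite{Par}.

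\section{Main Results}

An irreducible real homogeneous polynomial is \emph{indefinite} if it changes sign, and \emph{semidefinite} otherwise. The \emph{rank} of $f$ is the rank of $T$ over the field $\R(y)$. Our first theorem extends parts (i) and (ii) of Theorem~\ref{th:1.2}.

\begin{theorem}\label{th:2.1}
Let $f\in\cC_{N,n}$, with $n$ arbitrary, and assume that $\det T$ is extremal. Assume also that either $N\leq4$, or $N=5$ and $\det T$ has at most one semidefinite irreducible factor, counted with multiplicity. Then one of the following holds.
\begin{itemize}
\item[1.] The form $f$ is a sum of $N$ squares of linear forms, and so is polyconvex.
\item[2.] The form $f$ is the sum of a non-polyconvex extreme ray of rank $r\geq3$ and $N-r$ squares of linear forms.
\end{itemize}
If moreover $\det T$ has no repeated factor, then $f$ is itself an extreme ray. In particular, for $N\leq5$ and all $n$, a form with irreducible extremal determinant is an extreme ray.
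\end{theorem}

\begin{corollary}\label{cor:2.2}
Let $f\in\cC_{N,n}$, with $n$ arbitrary, and assume that $\det T$ is extremal.
\begin{itemize}
\item[1.] If $N=3$, then $f$ is polyconvex when $\det T$ is a perfect square, and is an extreme ray otherwise.
\item[2.] If $N=4$ and $\det T$ is a perfect square, then $f$ is an extreme ray or is polyconvex.
\end{itemize}
\end{corollary}

The next theorem holds in all dimensions. The codimension in its hypothesis is the one attained by a generic symmetric matrix.

\begin{theorem}\label{th:2.3}
Let $f\in\cC_{N,n}$, with $N$ and $n$ arbitrary. Assume that $\det T$ is irreducible and extremal, and that the set $\{y\in\C^n:\rank T(y)\leq N-2\}$ has codimension at least three. Then $f$ is an extreme ray.
\end{theorem}

The last theorem marks the limits of these statements.

\begin{theorem}\label{th:2.4}
Let $n\geq3$.
\begin{itemize}
\item[1.] The cone $\cC_{4,n}$ has a non-polyconvex extreme ray whose determinant is an extremal perfect square.
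\item[2.] For every $N\geq6$ there is a non-polyconvex $f\in\cC_{N,n}$ with extremal determinant that is not the sum of an extreme ray and a polyconvex form.
\item[3.] For every $N=4k-1$ with $k\geq3$ there is an $f\in\cC_{N,n}$ whose determinant is irreducible and extremal, but which is not an extreme ray.
\end{itemize}
\end{theorem}

\begin{remark}[Exact ranges]
For $n=3$ the condition imposed on $N=5$ in Theorem~\ref{th:2.1} always holds, because semidefinite factors then have degree at least six (Lemma~\ref{lem:3.1}). So for $n=3$, an extremal determinant forces the form to be an extreme ray plus a polyconvex form if and only if $N\leq5$.

The ranges in Corollary~\ref{cor:2.2} are exact for every $n$. To see this, add squares $t^2x_j^2$ in new variables $x_j$ to the Choi--Lam form and to the form in part 1 of Theorem~\ref{th:2.4}. Both assertions of part 1 of the corollary then fail for all $N\geq4$, and part 2 fails for all $N\geq5$.
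\end{remark}

\begin{remark}[What is left open]
We do not know whether Theorem~\ref{th:2.1} holds when $N=5$, $n\geq4$ and $\det T$ has two semidefinite factors. The least $N$ for which an irreducible extremal determinant does not force an extreme ray lies between $6$ and $11$, and we have not determined it.
\end{remark}

\section{Proof of Theorem~\ref{th:2.1}}

We start with the factors of the determinant. Semidefinite irreducible polynomials are normalized to be nonnegative. If $p$ is indefinite, then its smooth real zeros are Zariski dense in the hypersurface $p=0$ \cite[Theorem 4.5.1]{BCR}. Looking near such a zero, we see that nonzero real rational functions $a,b$ satisfy
\begin{equation}\label{3.1}
0\leq a\leq b\quad\Longrightarrow\quad\ord_pb\ \text{ is even and }\ \ord_pa\geq\ord_pb\qquad(p\text{ indefinite}).
\end{equation}

\begin{lemma}\label{lem:3.1}
Every nonconstant nonnegative factor of an extremal polynomial $D$ is extremal. A semidefinite irreducible factor $p$ of $D$ is not a sum of squares and is irreducible over $\C$. Its degree is at least $4$, and at least $6$ if $n=3$.
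\end{lemma}

\begin{proof}
If $D=D_1D_2$ and $0\leq\Phi\leq D_1$, then $0\leq\Phi D_2\leq D$. This gives the first claim. An extremal sum of squares is a single square, so $p$ is not a sum of squares. If $p$ were reducible over $\C$, it would equal $(a+ib)(a-ib)=a^2+b^2$. Finally, nonnegative quadratic forms and nonnegative ternary quartics \cite{Hil} are sums of squares.
\end{proof}

\medskip
\noindent\textbf{The sheaf of a form.}
We work on $\PP=\PP^{n-1}_\R$ and use standard properties of reflexive sheaves \cite[Section 1]{Har}, \cite[Section 1.1]{HL}. For an irreducible homogeneous polynomial $p$, let $\cO_p$ be the discrete valuation ring of the hypersurface $p=0$, and let $\kappa(p)$ be its residue field. A reflexive sheaf is determined by its stalks over the rings $\cO_p$, and finitely many of these lattices may be changed at will.

Suppose that a reflexive sheaf $F$ with $\det F\cong\cO(-d)$ carries a symmetric bilinear form with values in $\cO$. The determinant of the form is a homogeneous polynomial of degree $2d$, which we call the \emph{discriminant}. Equalities between discriminants are understood up to nonzero constants. The form is \emph{unimodular} if its discriminant is $1$.

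Let $T\in\cC_{N,n}$ have rank $r\geq1$, where $r<N$ is allowed. It defines a symmetric bilinear form on $\cO(-1)^N$. Let $V$ be the generic fibre of $\cO(-1)^N$ modulo the radical of $T$, and put
\[
E_p=\begin{cases}
\text{the image of }\cO(-1)^N_p\text{ in }V,&p\text{ semidefinite},\\
\{v\in V:T(v,v)\in\cO_p\},&p\text{ indefinite}.
\end{cases}
\]
Let $p$ be indefinite. By (\ref{3.1}), $V$ has an orthogonal basis $e_i$ for which the $T(e_i,e_i)$ are units of $\cO_p$. For $v=\sum v_ie_i$ we have $0\leq v_i^2T(e_i,e_i)\leq T(v,v)$, so (\ref{3.1}) gives $E_p=\bigoplus\cO_pe_i$. Thus $E_p$ is unimodular and contains every lattice on which $T$ is integral. In particular it is the only unimodular lattice.

It follows that $E_p$ is the image of $\cO(-1)^N_p$ for all but finitely many $p$. The $E_p$ therefore define a reflexive sheaf $E=E(T)$, with a map
\begin{equation}\label{3.2}
\cO(-1)^N\longrightarrow E
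\end{equation}
that is surjective at the generic point and at every semidefinite $p$. Let $G=G(T)\geq0$ be the discriminant of $E$. All of its irreducible factors are semidefinite. The $r$th exterior power of (\ref{3.2}) is given by a nonzero vector $\eta$ of homogeneous polynomials, and the matrix of $r\times r$ minors of $T$ is
\begin{equation}\label{3.3}
\Lambda^rT=G\,\eta\eta^\top,\qquad\deg G+2\deg\eta=2r.
\end{equation}
If $r=N$, then $G$ is the product of the semidefinite factors of $\det T$.

We call $T$ \emph{admissible} if $G(T)$ is extremal or equal to $1$. By Lemma~\ref{lem:3.1}, this holds when $\det T$ is extremal. We note that
\begin{equation}\label{3.4}
T\text{ admissible and }r\leq2\quad\Longrightarrow\quad G(T)=1.
\end{equation}
Otherwise Lemma~\ref{lem:3.1} and (\ref{3.3}) show that $r=2$, that $G$ is an irreducible quartic, and that $\eta$ is constant. Then $G$ is a positive multiple of a principal $2\times2$ minor of $T$. This minor is a sum of squares by Terpstra's theorem and the Cauchy--Binet formula, which contradicts Lemma~\ref{lem:3.1}.

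We say that $T$ \emph{splits} if $T=T'+T''$ with nonzero $T',T''\in\cC_{N,n}$ and $\rank T'+\rank T''=r$.

\begin{lemma}\label{lem:3.2}
Let $T$ be admissible, and let $S\in\cC_{N,n}$ satisfy $S\leq T$ without being a multiple of $T$. Then $S$ is integral on $E$, and there are real numbers $\mu_1<\dots<\mu_m$, $m\geq2$, and an orthogonal decomposition $V=V_1\oplus\dots\oplus V_m$, such that $V_i\neq0$ is the radical of $S_i=S-\mu_iT$.

Put $r_i=\dim V_i$, $E_i=E\cap V_i$ and $F_i=(E/E_i)^{\vee\vee}$. Let $g_i$ be the discriminant of $T$ on $E_i$, and let $c_i$ be the discriminant of $S_i$ on $F_i$. Then the following hold.
\begin{itemize}
\item[(i)] $g_ic_i=G$ for every $i$.
\item[(ii)] The forms $S_1$ and $-S_m$ lie in $\cC_{N,n}$ and are admissible, with $E(S_1)=F_1$ and $E(-S_m)=F_m$.
\item[(iii)] The form $T$ splits if some $g_i=1$, and also if $S_1$ is polyconvex.
\item[(iv)] In every splitting $T=T'+T''$, both $G(T')$ and $G(T'')$ divide $G(T)$.
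\end{itemize}
\end{lemma}

\begin{proof}
Since $0\leq S\leq T$, the form $S$ descends to $V$. It is integral on $E_p$ by definition if $p$ is semidefinite, and by (\ref{3.1}) if $p$ is indefinite. For $0<\lambda<1$, the determinant of $T-\lambda S$ on $E$ lies between $0$ and $G$, so it is a constant multiple of $G$. Hence the endomorphism $T^{-1}S$ of $V$ has a characteristic polynomial with constant coefficients. At a general real point this endomorphism is self-adjoint for a positive definite form. It is therefore diagonalizable with real eigenvalues $\mu_i$, and the $V_i$ are its eigenspaces.

(i) Extend a basis of $(E_i)_p$ to a basis of $E_p$. In this basis,
\[
G\prod_j(\mu_j-\mu)^{r_j}=\det\big(S_i+(\mu_i-\mu)T\big)=(\mu_i-\mu)^{r_i}\big(g_ic_i+O(\mu_i-\mu)\big).
\]
Thus $G$ and $g_ic_i$ have the same order along every $p$.

(ii) The forms $S_1$ and $-S_m$ are nonnegative at general real points, hence everywhere. At a semidefinite $p$, the lattice $(F_1)_p$ is the image of $\cO(-1)^N_p$. At an indefinite $p$ it is unimodular by (i). So $F_1=E(S_1)$, and $G(S_1)=c_1$ divides $G$. The same applies to $-S_m$.

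(iii) If $g_i=1$, then the orthogonal projection $\Pi$ onto $V_i$ preserves every $E_p$. The form $T'=T(\Pi\,\cdot,\Pi\,\cdot)$ then has no poles on $\cO(-1)^N$, so it is a matrix of quadratic forms, and $T=T'+(T-T')$ is a splitting. If $S_1$ is polyconvex, then $T$ dominates a nonzero square. Take this square as a new $S$. It has rank one, so now $m=2$, and $(\mu_2-\mu_1)T=S_1+(-S_2)$ gives a splitting.

(iv) Take $S=T'$. The eigenvalues are $0$ and $1$, with $S_1=T'$ and $-S_2=T''$. Apply (i) and (ii).
\end{proof}

We need two ways to recognize that $S_1$ is polyconvex. The first is the main step of the proof.

\begin{lemma}\label{lem:3.3}
If $G(T)=1$ and $r\leq3$, then $E(T)$ is isometric to $\cO^r$ with the standard form. In particular, $T$ is a sum of $r$ squares.
\end{lemma}

\begin{proof}
It suffices to prove that $E\cong\cO^r$. The form on $\cO^r$ is then a constant positive definite matrix, and (\ref{3.2}) is a matrix of linear forms.

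\textbf{Step 1: Reduction to the plane.}
The map (\ref{3.2}) is surjective outside a set of codimension two and a hypersurface $B$ with indefinite components. By (\ref{3.3}), $\deg B\leq r\leq3$. Choose a general real flag $\PP^2\subset\PP^3\subset\dots\subset\PP$. The restrictions $E^j=E|_{\PP^j}$ are reflexive, $E$ is locally free along $\PP^2$, and $\PP^2$ cuts each component of $B$ in an irreducible curve. The curves of odd degree are indefinite. There is at most one quadric component, and we choose $\PP^2$ in the nonempty open set of real planes on which it stays indefinite.

Suppose that $E^{j-1}$ is trivial, where $j\geq3$. Then $H^1(E^j(i-1))\to H^1(E^j(i))$ is surjective for all $i$. These groups vanish for $i\ll0$ because $E^j$ is reflexive, so they all vanish. Hence the trivializing sections of $E^{j-1}$ lift to $E^j$. Their determinant is a nonzero constant, so $E^j$ is trivial.

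It remains to treat the bundle $F=E^2$ on $\PP^2$. Its form is nondegenerate everywhere and positive definite at real points. A space $U$ of real sections generates $F(1)$ outside a set $Z$ that consists of finitely many points and indefinite curves.

\textbf{Step 2: Restriction to real lines.}
Let $\ell$ be a real line, and write $F|_\ell=\bigoplus\cO(a_i)$ over $\R$. A summand with $a_i>0$ would be isotropic, and $\sum a_i=0$. So $F|_\ell$ is trivial. Consequently $H^0(F(-1))=H^0(F(-2))=0$, and $H^2(F(-1))=0$ by Serre duality. With $k=\dim H^1(F(-1))$ we get
\begin{equation}\label{3.5}
\chi(F)=\chi(F(-1))+r=r-k.
\end{equation}
Since $F(-1)|_\ell$ has no cohomology, multiplication by each nonzero real linear form is an isomorphism $H^1(F(-2))\to H^1(F(-1))$. If $k>0$, this gives a three-dimensional space of real $k\times k$ matrices whose nonzero elements are invertible. Applying them to a fixed nonzero vector shows that $k\geq3$. Their determinant has no nontrivial real zero, so $k$ is even. Hence $k=0$ or $k\geq4$. If $k=0$, then the sections of $F|_\ell$ lift and trivialize $F$. It is thus enough to prove $k\leq3$.

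\textbf{Step 3: Quotients on a curve.}
Let $\Gamma\subset\PP^2$ be a reduced curve of degree $d$, irreducible over $\R$. Let $\cB$ be a quotient of $F|_\Gamma$ of rank $b$, whose kernel is nondegenerate at the generic point of $\Gamma$. We claim that
\begin{equation}\label{3.6}
\chi(\cB)\geq b\,\chi(\cO_\Gamma)=\tfrac12\,bd(3-d).
\end{equation}
We may assume that $\cB$ is torsion free. Let $\widetilde\cB$ be its pullback to the normalization $\widetilde\Gamma$, modulo torsion. The dual of $\widetilde\cB$ is a generically nondegenerate subbundle of the pullback of $F$. Its discriminant is a nonzero section of $(\det\widetilde\cB)^2$, so $\deg\widetilde\cB\geq0$ and $\chi(\widetilde\cB)\geq b\chi(\cO_{\widetilde\Gamma})$. Near any point of $\Gamma$, $b$ general local sections of $\cB$ form a basis of $\widetilde\cB$. Hence $\dim_\R(\widetilde\cB/\cB)\leq b\dim_\R(\cO_{\widetilde\Gamma}/\cO_\Gamma)$, and (\ref{3.6}) follows.

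\textbf{Step 4: The bound on $k$.}
Choose a general $s\in U^r$, and let $\cA$ be the cokernel of $s\colon\cO(-1)^r\to F$. It is supported on the curve $\det s=0$ of degree $r$, and $\chi(\cA)=\chi(F)$.

Over $\C$, the scheme $\{(y,s):y\notin Z,\ \det s(y)=0\}$ is integral, since it is a bundle over $\PP^2\setminus Z$ whose fibre is the product of an affine space and the variety of singular $r\times r$ matrices. On a dense open subset of it, the image of $s(y)$ is a nondegenerate hyperplane. So, for general $s$, each component $\Gamma\not\subset Z$ of $\det s=0$ has multiplicity one, and the image of $s$ is nondegenerate at its generic point. On a component $\Gamma\subset Z$ the real points are Zariski dense. There the form on the generic fibre of $F|_\Gamma$ is anisotropic, so every subspace is nondegenerate.

Put $\cA_0=\cA$. As long as the support of $\cA_{j-1}$ contains an irreducible curve $\Gamma_j=\{\gamma_j=0\}$, of degree $d_j$, put $\cA_j=\gamma_j\cA_{j-1}$. Then $\cA_{j-1}/\cA_j$ is a quotient of $F(-d_1-\dots-d_{j-1})|_{\Gamma_j}$ of some rank $b_j\geq1$. By the previous paragraph, Step 3 applies to it after twisting. The process ends with a sheaf of finite length, and $\sum b_jd_j=r$. Therefore
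\[
r-k=\chi(\cA)\geq\frac12\sum_jb_jd_j\Big(3-d_j-2\sum_{i<j}d_i\Big)\geq\frac{3r-r^2}2 .
\]
This gives $k\leq r(r-1)/2\leq3$.
\end{proof}

\begin{lemma}\label{lem:3.4}
Let $S\in\cC_{4,n}$ and $S(y)v(y)\equiv0$, where $v$ is a vector of linear forms without a common factor. Then $S$ is polyconvex.
\end{lemma}

\begin{proof}
After linear changes of $x$ and $y$ we have $v=(y_1,\dots,y_s,0,\dots,0)$ with $2\leq s\leq4$. The polynomial $g=x^\top S(y)x$ is invariant under $x\mapsto x+\tau v(y)$. The invariants of this action are generated by the $y_l$, the $x_i$ with $i>s$, and the minors $\omega_{ij}=x_iy_j-x_jy_i$ with $i,j\leq s$; see \cite{DM}. Counting degrees, we see that $g$ is a quadratic form in the $\omega_{ij}$ and the products $x_iy_l$ with $i>s$.

If $s=4$, these variables fill the quadric $\omega_{12}\omega_{34}-\omega_{13}\omega_{24}+\omega_{14}\omega_{23}=0$. If $s=3$ and $\zeta=x_4y$, they fill a dense subset of the quadric $\omega_{23}\zeta_1+\omega_{31}\zeta_2+\omega_{12}\zeta_3=0$. A quadratic form that is nonnegative on the zeros of an indefinite quadratic form $Q$ is the sum of a positive semidefinite form and a multiple of $Q$ \cite{Mar}. So $g$ is a sum of squares in both cases.

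If $s=2$, then $\omega_{12}$ takes all real values for general fixed $x_3,x_4,y$. Either $g$ does not involve $\omega_{12}$, or we can complete the square in it. What remains is a nonnegative biquadratic form in $(x_3,x_4)$ and $y$, and Terpstra's theorem applies.
\end{proof}

\begin{proposition}\label{prop:3.5}
Let $T$ be admissible and not an extreme ray. Assume that $G=1$, or that $G$ is irreducible and $r\leq5$, or that $r=N=4$. Then $T$ splits.
\end{proposition}

\begin{proof}
Choose $S$ as in Lemma~\ref{lem:3.2}, and suppose that $T$ does not split. By part (iii) of that lemma, $g_i\neq1$ for all $i$, and $S_1$ is not polyconvex. By part (i), $G\neq1$.

\textbf{Case 1: $G=p$ is irreducible and $r\leq5$.}
Write $\deg p=2d$, where $d\geq2$. We have $g_i=p$ and $c_i=1$ for all $i$. The discriminant $p^m$ of the subsheaf $\bigoplus E_i\subset E$ equals $G$ times a square, so $m$ is odd.

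The sheaf $E_m$ embeds in $F_1=E(S_1)$, and $S_1$ is a positive multiple of $T$ on it. If $r-r_1\leq3$, then $F_1$ is trivial by Lemma~\ref{lem:3.3}. The discriminant $p$ of $E_m$ is then the sum of the squares of the components of $\det E_m\to\Lambda^{r_m}\cO^{r-r_1}$, which contradicts Lemma~\ref{lem:3.1}. Hence $r=5$ and $r_1=1$. In the same way $r_m=1$.

Whenever $r_i=1$ we have $E_i\cong\cO(-d)$, and we choose a generator $e_i$ of $E_i(d)$ with $T(e_i,e_i)=p$. For computations at $p$ we dehomogenize. There are two subcases.

\textbf{Case 1a: $m=3$.}
Rescale $e_1$ and $e_3$ by real constants so that $S_2(e_1,e_1)=-p$ and $S_2(e_3,e_3)=p$. The sheaf $F_2$ is unimodular of rank two and contains $E_1\oplus E_3$. The two agree away from $p$, and their quotient at $p$ has length one. So $(F_2)_p$ is obtained by adjoining a vector $(x_1e_1+x_3e_3)/p$, where $x_1,x_3\in\cO_p$ are not both divisible by $p$. Integrality of $S_2$ gives $x_1^2\equiv x_3^2$, that is $x_3\equiv\pm x_1\pmod p$. Therefore
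\[
F_2=\cO(d)\,\frac{e_1\pm e_3}{p}\ \oplus\ \cO(-d)\,e_1 .
\]
But $\cO(-1)^N\to F_2$ is generically surjective, while every map $\cO(-1)\to\cO(-d)$ is zero. This is a contradiction.

\textbf{Case 1b: $m=5$.}
All $r_i$ equal $1$, and $L=E_p/\bigoplus\cO_pe_i$ has length two. For $v=\sum x_ie_i/p\in E_p$ we have $x_i=T(v,e_i)\in\cO_p$. Thus $L$ is a two-dimensional subspace of $\kappa(p)^5$. Since $T(v,v)$ and $S(v,v)$ are integral, $L$ defines a line on the surface
\[
\sum_{i=1}^5x_i^2=\sum_{i=1}^5\mu_ix_i^2=0
\]
in $\PP^4$. The $\mu_i$ are distinct, so this is a smooth quartic del Pezzo surface. It has exactly sixteen lines over any algebraically closed extension of $\R$, and so they are all defined over $\C$. Since $p$ is irreducible over $\C$, the field $\R$ is algebraically closed in $\kappa(p)$. Hence the line is defined over $\R$. This is impossible, because the surface has no real point.

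\textbf{Case 2: $r=N=4$ and $G$ is reducible.}
By Lemma~\ref{lem:3.1} and (\ref{3.3}), $G$ is a product of two irreducible quartics, and $E=\cO(-1)^4$. The form $S_1$ has rank at most three and is not polyconvex. So $c_1\neq1$ by Lemma~\ref{lem:3.3}, and $\rank S_1=3$ by (\ref{3.4}). Since also $g_1\neq1$, the polynomial $g_1$ is a quartic, and $E_1\cong\cO(-2)$. The saturated inclusion $E_1\subset\cO(-1)^4$ is a vector of linear forms without a common factor, and it lies in the kernel of $S_1$. By Lemma~\ref{lem:3.4}, $S_1$ is polyconvex, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2.1}]
If $T$ is not an extreme ray, then it splits by Proposition~\ref{prop:3.5}. By Lemma~\ref{lem:3.2}(iv) the summands are admissible, and their discriminants divide $G(T)$. Each of these discriminants is irreducible or $1$. This is clear if $G(T)$ is irreducible or $1$. In the remaining case $N=4$, so the summands have rank at most three and their discriminants have degree at most six.

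We may therefore repeat the argument, and write $T$ as a sum of admissible extreme rays whose ranks add up to $N$. By (\ref{3.4}) and Lemma~\ref{lem:3.3}, those of rank at most two are sums of squares, and hence single squares. An extreme ray of rank at least three is not polyconvex, and there is at most one such summand because $N\leq5$. This proves the alternative.

If a square occurs, then $T=T'+\alpha\alpha^\top$, where $\alpha$ is a vector of linear forms and $\rank T'=N-1$. By (\ref{3.3}) we have $\cof T'=G(T')ww^\top$ for a polynomial vector $w$. Thus
\begin{equation}\label{3.7}
\det T=G(T')\,(\alpha\cdot w)^2
\end{equation}
has a repeated factor. This proves the last assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2.2}]
If an admissible form of rank three has a square discriminant, then that discriminant is $1$ by Lemma~\ref{lem:3.1} and (\ref{3.3}). The form is then polyconvex by Lemma~\ref{lem:3.3}. This settles the square case for $N=3$. For $N=4$, together with (\ref{3.7}), it rules out $r=3$ in the second alternative of Theorem~\ref{th:2.1}. Finally, if $N=3$ and $\det T$ is not a square, then $f$ is not a sum of three squares. The second alternative then holds with $r=3$.
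\end{proof}

\section{Proof of Theorem~\ref{th:2.3}}

We use the following part of the free resolution found by Goto and Tachibana \cite{GT} and by J\'ozefiak \cite{Joz}.

\begin{theorem}\label{th:4.1}
Let $X$ be a symmetric $N\times N$ matrix over $\R[y]$ whose minors of order $N-1$ generate a proper ideal of codimension at least three. Then every symmetric matrix $M$ over $\R[y]$ with $\tr(\cof(X)M)=0$ has the form $M=A^\top X+XA$ for some matrix $A$ over $\R[y]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:2.3}]
Here $G=\det T$ and $E=\cO(-1)^N$. Suppose that $T$ is not an extreme ray. In the notation of Lemma~\ref{lem:3.2}, put $T_\lambda=S_1+\lambda T$ for $\lambda>0$. Then $\det T_\lambda=\varphi(\lambda)\det T$ with $\varphi(\lambda)>0$. Differentiating in $\lambda$ gives
\[
\tr\Big(\cof(T_\lambda)\Big(T-\frac{\varphi'(\lambda)}{N\varphi(\lambda)}T_\lambda\Big)\Big)=0 .
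\]
The codimension hypothesis is a Zariski open condition on the pencil spanned by $S_1$ and $T$. It holds for $T$, so it holds for $T_\lambda$ with finitely many exceptions. We apply Theorem~\ref{th:4.1}, keep the terms of degree two in $y$, and add a scalar matrix to $A$. This gives real matrices $A(\lambda)$, independent of $y$, such that
\begin{equation}\label{4.1}
\frac{d}{d\lambda}T_\lambda=T=A(\lambda)^\top T_\lambda+T_\lambda A(\lambda).
\end{equation}
Equation (\ref{4.1}) is a linear system for $A$ with coefficients in $\R[\lambda]$, and it is solvable for infinitely many $\lambda$. We may therefore take $A(\lambda)$ rational in $\lambda$, with no pole in some interval $(0,\varepsilon]$.

Let $R(\lambda)$ solve $R'=RA$ on $(0,\varepsilon]$ with $R(\varepsilon)=I$. Then $R^\top T_\varepsilon R$ satisfies the linear differential equation (\ref{4.1}) and equals $T_\lambda$ at $\lambda=\varepsilon$. Hence
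\[
T_\lambda(y)=R(\lambda)^\top T_\varepsilon(y)R(\lambda),\qquad0<\lambda\leq\varepsilon .
\]
Evaluating at one point where $T_\varepsilon$ is positive definite shows that $R(\lambda)$ stays bounded as $\lambda\to0$. A limit point $R_0$ satisfies $S_1=R_0^\top T_\varepsilon R_0$. So for general $y$ the kernel of $S_1(y)$ is the fixed subspace $\ker R_0$, and $E_1\cong\cO(-1)^{r_1}$. Thus $g_1$ has degree $2r_1$ with $0<r_1<N$, and it divides $\det T$ by Lemma~\ref{lem:3.2}(i). This contradicts irreducibility.
\end{proof}

\section{Proof of Theorem~\ref{th:2.4}}

It suffices to take $n=3$ and $y=(t,u,z)$. Indeed, a nonnegative polynomial that is bounded above by one not involving some variable does not involve that variable either. The sextic $P$ in (\ref{1.2}) has finitely many real projective zeros, so it has no indefinite factor. It is therefore irreducible by Lemma~\ref{lem:3.1}.

\begin{proof}[Proof of part 1]
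Put $h=t^2+u^2$ and
\[
T=\begin{bmatrix}z^2+u^2&-tz&-uz&-tz\\-tz&t^2+z^2&-tu&t^2\\-uz&-tu&h&0\\-tz&t^2&0&h\end{bmatrix}.
\]
Expanding shows that
\begin{align*}
h\,x^\top Tx={}&\tfrac12(t-u)^2(ux_1+zx_2)^2+\tfrac12(t+u)^2(ux_1-zx_2)^2\\
&+(uzx_1+tux_2-hx_3)^2+(tzx_1-t^2x_2-hx_4)^2 .
\end{align*}
Hence $T\in\cC_{4,3}$ and $\det T=u^2z^2(t^2-u^2)^2$. This polynomial is extremal by (\ref{3.1}). The restriction of the form to $x_4=0$ is $T_0$, so $T$ is not polyconvex. By Corollary~\ref{cor:2.2} it is an extreme ray.
\end{proof}

\begin{proof}[Proof of part 2]
Let $T=T_0\oplus T_0\oplus t^2I_{N-6}$, so that $\det T=P^2t^{2(N-6)}$. By (\ref{3.1}), this is extremal as soon as $P^2$ is. Products of extremal forms were studied in \cite{CKLR}; here is a short proof for $P^2$.

Let $0\leq\Phi\leq P^2$, and set $z=1$. The Newton polygon of $P$ is a triangle $\Delta$ of area $6$, and that of $\Phi$ lies in $2\Delta$. If $P$ did not divide $\Phi$, then by Bernstein's theorem \cite{Ber} the number of their common zeros in $(\C^*)^2$, counted with multiplicity, would be at most the mixed area of $\Delta$ and $2\Delta$, which is $24$. But at each of the four points $(\pm1,\pm1)$, $P$ vanishes to order two and $\Phi$ to order at least four. This gives at least $32$ zeros. So $\Phi=P\Phi'$ with $0\leq\Phi'\leq P$, and $\Phi$ is a multiple of $P^2$.

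Suppose now that $\beta^2\leq x^\top Tx$ for a bilinear form $\beta$. Restricting to each of the first two blocks shows that $\beta$ does not involve $x_1,\dots,x_6$. So after subtracting any polyconvex form within the cone, we are left with $T_0\oplus T_0\oplus T'$, where $T'\geq0$. This is neither zero nor an extreme ray.
\end{proof}

\begin{proof}[Proof of part 3]
The determinant will be a birational transform $D$ of $P$. We write $D$ as a weighted sum of squares with several coprime denominators. Each representation then contributes one summand of $T$.

\textbf{Step 1: The determinant.}
Put $X=z(t+u)^{2k-2}$, $Y=u^{2k-2}$ and
\begin{equation}\label{5.1}
D=Y^4P(t,u,X/Y)=t^2X^4+t^4u^2Y^4+u^2(u^2-3t^2)X^2Y^2 .
\end{equation}
This form has degree $8k-2=2N$. As a polynomial in $z$ it is irreducible over $\R(t,u)$, because $P$ is, and its three coefficients have no common factor. So $D$ is irreducible.

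Let $0\leq\Phi\leq D$, with $\Phi$ homogeneous of degree $2N$. The rational function
\[
\widetilde\Phi(t,u,z)=Y^{-4}\,\Phi\big(t,u,zY/(t+u)^{2k-2}\big)
\]
is homogeneous of degree six and satisfies $0\leq\widetilde\Phi\leq P$. Its only possible poles are along $u=0$ and $t+u=0$, and (\ref{3.1}) excludes them. So $\widetilde\Phi$ is a polynomial, and hence a multiple of $P$. Thus $\Phi$ is a multiple of $D$, and $D$ is extremal.

\textbf{Step 2: Four identities.}
Define
\begin{align*}
W&=\big(t(t+u)(X^2-tuY^2),\ \ t(t-u)(X^2+tuY^2),\ \ 2u(t^2-u^2)XY\big),\\
L^1&=\big(u(t-u)Y,\ u(t+u)Y,\ -tX\big),\qquad L^2=\big((t-u)X,\ -(t+u)X,\ t^2Y\big),\\
q&=\big(u(t-u)^2,\ -u(t+u)^2,\ t^3\big),\qquad\pi^1=X,\qquad\pi^2=tY .
\end{align*}
Direct expansion gives, for $\alpha,\beta\in\{1,2\}$,
\begin{gather}
2W_1^2+2W_2^2+W_3^2=4(t^2+u^2)D,\qquad\sum_{j=1}^3q_jW_j^2=0,\label{5.2}\\
L^2\times L^1=W,\qquad\sum_{j=1}^3\frac{L^\alpha_jL^\beta_j}{q_j}=\frac{\pi^\alpha\pi^\beta}{t}.\label{5.3}
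\end{gather}
The entries of $L^1$ and $L^2$ have degree $2k$ and are at most linear in $z$.

\textbf{Step 3: The denominators.}
For $0\leq\nu<4$ we define an integer $k_\nu$ and positive binary forms $h_\nu,a_{\nu1},\dots,a_{\nu4}$. For $\nu=0$ let
\[
k_0=1,\qquad h_0=t^2+u^2,\qquad(a_{01},a_{02},a_{03},a_{04})=(2,2,1,1).
\]
For $0<\nu<4$ let $k_\nu=2$ and
\[
h_\nu=h_0^2+\nu t^2u^2,\qquad a_{\nu1}=2h_0+\nu tu,\qquad a_{\nu2}=2h_0-\nu tu,\qquad a_{\nu3}=a_{\nu4}=h_0+\nu t^2 .
\]
The forms $h_\nu$ have degree $2k_\nu$, are pairwise coprime, and have simple nonreal roots $(t,u)=(1,\zeta)$. For $\nu>0$ and $j\leq3$ one checks that $h_0a_{\nu j}=h_\nu a_{0j}+\nu tq_j$. Also $q(1,\pm i)=(2,2,1)$. Together with (\ref{5.2}), these facts give for every $\nu$
\begin{gather}
\sum_{j=1}^3a_{\nu j}W_j^2=4h_\nu D,\label{5.4}\\
(a_{\nu1},a_{\nu2},a_{\nu3})\ \text{ is a nonzero multiple of }q\text{ at each root of }h_\nu.\label{5.5}
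\end{gather}
In particular, every $a_{\nu j}$ is coprime to $h_\nu$.

Next we define $k_\nu\times k_\nu$ matrices $A_{\nu j}$, $1\leq j\leq4$, of binary quadratic forms. Put $A_{0j}=h_0/a_{0j}$. For $\nu>0$ write $a=a_{\nu j}$, and choose a real binary quadratic form $b$ with $b^2=-h_\nu$ at the two conjugate roots of $a$. Then $b$ is coprime to $a$, and $c=(h_\nu+b^2)/a$ is a quadratic form. Put
\[
A_{\nu j}=\begin{bmatrix}c&b\\b&a\end{bmatrix}.
\]
In all cases $A_{\nu j}$ is positive definite for $(t,u)\neq0$, and its determinant is a constant multiple of $h_\nu$. The matrix $B_{\nu j}=h_\nu A_{\nu j}^{-1}$ is polynomial, with upper left entry $a_{\nu j}$. For polynomial vectors $v,v'$ it satisfies
\begin{equation}\label{5.6}
a_{\nu j}\,v^\top B_{\nu j}v'\equiv(B_{\nu j}v)_1\,(B_{\nu j}v')_1\pmod{h_\nu}.
\end{equation}

\textbf{Step 4: Cancelling the poles.}
Choose a finite set $J\subset[0,4)$ with $\sum_{\nu\in J}k_\nu=k$, and put $H=\prod_{\nu\in J}h_\nu$. For $N=11$ one may take $J=\{0,1\}$. Each $L^\alpha_j$ is a sum of binary forms of degree $2k-1$ multiplied by $t$, $u$ or $z$. Partial fractions therefore give
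\begin{equation}\label{5.7}
\frac{L^\alpha_j}{H}=\sum_{\nu\in J}\frac{L^\alpha_{\nu j}}{h_\nu},\qquad j=1,2,3,
\end{equation}
where the $L^\alpha_{\nu j}$ are real forms of degree $2k_\nu$ that are at most linear in $z$.

Let $(1,\zeta)$ be a root of $h_\nu$. By (\ref{5.3}), (\ref{5.5}) and (\ref{5.7}), there is a complex number $\rho_\zeta$, independent of $\alpha$, $\beta$ and $z$, such that
\[
\sum_{j=1}^3\frac{L^\alpha_{\nu j}L^\beta_{\nu j}}{a_{\nu j}}=-\frac{\rho_\zeta^2\,\pi^\alpha\pi^\beta}{a_{\nu4}}\qquad\text{at }(1,\zeta,z).
\]
We may take $\rho_{\bar\zeta}=\overline{\rho_\zeta}$. By interpolation at the $2k_\nu$ roots, there are real forms $L^\alpha_{\nu4}$ of degree $2k_\nu$, at most linear in $z$, with $L^\alpha_{\nu4}(1,\zeta,z)=\rho_\zeta\pi^\alpha(1,\zeta,z)$. Then
\begin{equation}\label{5.8}
\sum_{j=1}^4\frac{L^\alpha_{\nu j}L^\beta_{\nu j}}{a_{\nu j}}=0\qquad\text{at }(1,\zeta,z),\ \text{ for all roots of }h_\nu\text{ and all }z.
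\end{equation}

Choose vectors $v^\alpha_{\nu j}$ of $k_\nu$ real quadratic forms in $(t,u,z)$ such that $(B_{\nu j}v^\alpha_{\nu j})_1=L^\alpha_{\nu j}$. For $\nu=0$ this is immediate. For $\nu>0$ the equation reads $av_1-bv_2=L^\alpha_{\nu j}$. It is solvable because the ideal generated by two coprime binary quadratics contains all binary cubics. By (\ref{5.6}) and (\ref{5.8}),
\begin{equation}\label{5.9}
\sum_{j=1}^4(v^\alpha_{\nu j})^\top A_{\nu j}^{-1}v^\beta_{\nu j}=\frac1{h_\nu}\sum_{j=1}^4(v^\alpha_{\nu j})^\top B_{\nu j}v^\beta_{\nu j}\quad\text{is a quadratic form in }(t,u,z).
\end{equation}

\textbf{Step 5: The acoustic tensor.}
Write $\R^{4k}=\bigoplus_{\nu\in J}\bigoplus_{j=1}^4\R^{k_\nu}$. Let $A=\bigoplus_{\nu,j}A_{\nu j}$, and let $A_\nu$ be obtained from $A$ by replacing with zero all blocks whose first index is not $\nu$. Define $\sigma\colon\R^{4k}\to\R^3$ by
\[
\sigma_j(\psi)=\sum_{\nu\in J}(\psi_{\nu j})_1,\qquad j=1,2,3.
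\]
Let $\psi^1,\psi^2$ be the rational vectors with components $\psi^\alpha_{\nu j}=A_{\nu j}^{-1}v^\alpha_{\nu j}$. By (\ref{5.7}), $\sigma(\psi^\alpha)=L^\alpha/H$. Let $\Psi$ be the $4k\times N$ matrix whose columns are $4k-3$ constant vectors forming a basis of $\ker\sigma$, followed by $\psi^1$ and $\psi^2$. Put
\[
T_\nu=\Psi^\top A_\nu\Psi,\qquad T=\sum_{\nu\in J}T_\nu=\Psi^\top A\Psi .
\]
Every entry of $T_\nu$ is a quadratic form. This is clear for two constant columns. For a constant column and $\psi^\alpha$ it follows from $A_{\nu j}\psi^\alpha_{\nu j}=v^\alpha_{\nu j}$. For $\psi^\alpha$ and $\psi^\beta$ it is (\ref{5.9}). Moreover $T_\nu\geq0$ for $(t,u)\neq0$, and hence everywhere. Thus $T_\nu\in\cC_{N,3}$.

In a constant basis adapted to $\ker\sigma$, the matrix $\Psi$ is block triangular, with diagonal blocks $I_{4k-3}$ and the $3\times2$ matrix $(L^1\ L^2)/H$. By (\ref{5.3}), its row of signed maximal minors is a nonzero constant multiple of $\omega/H^2$, where $\omega=\sum_{j=1}^3W_j\sigma_j$. Also $\det A$ is a positive multiple of $H^4$. The Cauchy--Binet formula and (\ref{5.4}) now give, with positive constants $C$ and $C'$,
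\[
\det T=C\,\frac{\det A}{H^4}\,\omega A^{-1}\omega^\top=C'\sum_{\nu\in J}\sum_{j=1}^3\frac{a_{\nu j}W_j^2}{h_\nu}=4C'|J|\,D .
\]
By Step 1, $\det T$ is irreducible and extremal. On the other hand, $T$ has rank $N\geq11$ and is the sum of the forms $T_\nu\in\cC_{N,3}$, each of rank at most $4k_\nu\leq8$. So $T$ is not an extreme ray.
\end{proof}

\end{document}
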